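\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPS}{\texttt{OPS}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\poly}{\mathrm{poly}}

\title{The Tight Limitations of Optimizing Coverage Functions from Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How well can a coverage function be maximized under a cardinality constraint when it is known only through sampled values? Balkanski, Rubinstein, and Singer ruled out approximations better than $2^{-\Omega(\sqrt{\log n})}$ for coverage functions of polynomial size, and gave an $\tilde\Omega(n^{-1/4})$-approximation for all monotone submodular functions.

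We close this gap. Our main result is that no algorithm obtains an $n^{-1/4+\epsilon}$-approximation for coverage functions whose universe has size $n$, even with $n^{c\log n/\log\log n}$ samples from any distribution, where $c=c(\epsilon)>0$. The proof uses Behrend sets to build a sparse identity for inclusion--exclusion.

We also give matching algorithms for every cardinality $k$ and every universe size $s\ge k$. Up to a factor of $n^{\epsilon}$, the best approximation achievable from polynomially many samples is $1/\min\{k,(n/k)^{1/3},(s/k)^{1/3}\}$.
\end{abstract}

\section{Introduction}

An objective function is often available only through data. An advertiser may know how many people each past campaign reached, for example, without knowing whom each individual channel reaches. It is natural to hope that a simple objective, with few parameters, can be optimized from such observations. Coverage functions are a good test of this hope. Given a value oracle, they can be maximized under a cardinality constraint within a factor of $1-1/e$~\cite{NWF78}, and they are \texttt{PMAC}-learnable over every distribution~\cite{BDFKNR12}. Balkanski, Rubinstein, and Singer~\cite{BRS} showed that samples nevertheless do not yield a constant factor approximation. Their bounds leave room for coverage functions with a small universe to be far more tractable than general submodular functions.

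\begin{center}
\emph{Does a small universe make a coverage function easier to optimize from samples?}
\end{center}

\paragraph{Optimization from samples.} We work in the \OPS\ model of~\cite{BRS}. The ground set $N$ has $n$ elements, $k\in[n]$ is the cardinality constraint, and $\OPT=\max_{|S|\le k}f(S)$. Set functions satisfy $f(\emptyset)=0$, and logarithms are in base $2$.

\begin{definition*}
An algorithm is an \textbf{$\alpha$-\OPS\ algorithm} for a class $\mathcal F$ over a distribution $\DC$ if the following holds for some constant $\delta<1$ and all $f\in\mathcal F$. The algorithm receives $(S_1,f(S_1)),\dots,(S_m,f(S_m))$, where the $S_t$ are i.i.d.\ from $\DC$, and returns a set $S$ with $|S|\le k$. With probability at least $1-\delta$ over the samples, $\E[f(S)]\ge\alpha\cdot\OPT$, where the expectation is over the algorithm's coins. Unless stated otherwise, $m=\poly(n)$.
\end{definition*}

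Our impossibility results bound $\E[f(S)]$ over both the samples and the coins. This suffices because that expectation is at least $(1-\delta)\alpha\cdot\OPT$ for an $\alpha$-\OPS\ algorithm. They place no restriction on running time.

\subsection{Coverage functions and submodular functions}

\begin{definition*}
A \textbf{coverage function} is given by a bipartite graph between $N$ and a universe of \textbf{children} with nonnegative weights. The value $f(S)$ is the total weight of the children that have a neighbor, or parent, in $S$. The \textbf{size} of $f$ is the number of children.
\end{definition*}

The following bounds for polynomially many samples are all from~\cite{BRS}. To our knowledge they have not been improved since.
\begin{itemize}
\item \textbf{Coverage functions of polynomial size.} No approximation better than $2^{-\Omega(\sqrt{\log n})}$ is possible over any distribution. This is the main result of~\cite{BRS}.
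\item \textbf{Coverage functions of exponential size.} No $n^{-1/5+\epsilon}$-approximation is possible.
\item \textbf{Monotone submodular functions.} No $n^{-1/4+\epsilon}$-approximation is possible, and an $\tilde\Omega(n^{-1/4})$-approximation is achievable over a suitable distribution.
\end{itemize}

\subsection{Main result}

We show that coverage functions of linear size are already as hard as all monotone submodular functions.

\begin{theorem*}
For every $\epsilon>0$ there is $c>0$ such that coverage functions of size $n$ have no $n^{-1/4+\epsilon}$-\OPS\ algorithm over any distribution, even with $n^{c\log n/\log\log n}$ samples.
\end{theorem*}

This is the case $k=\lfloor n^{1/4}\rfloor$, $s=n$ of a result for every cardinality $k$ and size $s$. Let
\[
\rho(n,k,s):=\max\Big\{1,\ \min\big\{k,\ (n/k)^{1/3},\ (s/k)^{1/3}\big\}\Big\}.
\]
Theorem~\ref{t:main} rules out approximations better than $n^{\epsilon}/\rho(n,k,s)$. As in~\cite{BRS}, the bound survives when the algorithm is told the bipartite graph and only the weights are hidden. The $n^{-1/4+\epsilon}$ bound also holds for unweighted coverage functions of size $n^{5/4}$. The number of samples is close to optimal too, since $n^{O(\log n)}$ samples determine a coverage function of polynomial size exactly.

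\paragraph{Technical overview.} We follow~\cite{BRS} in using good and bad elements, which small samples cannot tell apart, and masking, which makes large samples uninformative. Their good and bad functions agree on sets of size at most $\ell$ and are built from $\ell$-wise independent variables. An $\ell$-wise independent space for $q$ variables has $q^{\Omega(\ell)}$ points~\cite{ABI86}, and $\ell$ must tend to infinity to defeat every polynomial number of samples. A universe of polynomial size then forces $q=n^{o(1)}$, so this method cannot give a polynomial gap.

We avoid independence. What we need is a signed combination of the functions $\ind{S\subseteq A}$ that equals $\ind{|S|=1}$ on all nonempty sets of size at most $\ell$, with few terms and small coefficients. Think of the elements as strings, so that $|S|=1$ means that the strings in $S$ agree in every coordinate. If we could query each string separately, a random linear equation over a Behrend set would test their equality in a coordinate, with an amount of randomness that barely depends on $\ell$. But we can only query \emph{cells} of a partition, and the test fails if two strings in a cell differ in that coordinate. We correct such a failure exactly, at a high cost, and use it to split the cell. A set of $\ell$ strings can be split fewer than $\ell$ times, so the high cost is paid fewer than $\ell$ times however long the strings are. This gives $q^{1+o(1)}$ terms in place of $q^{\Omega(\ell)}$.

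A second idea improves the exponent from $1/5$ to $1/4$. In~\cite{BRS}, each bad part of the ground set has its own children, and their values add up. We use a product of two copies of our identity so that all parts share one light collection of children.

\subsection{Algorithms for OPS}

The impossibility result is tight throughout the range of parameters.

\begin{theorem*}
For all $k$ and $s$ there is a distribution over which coverage functions of size at most $s$ have an $\Omega(1/\rho(n,k,s))$-\OPS\ algorithm.
\end{theorem*}

The first two terms of $\rho$ are achieved for all monotone submodular functions. In particular we obtain $\Omega(n^{-1/4})$ with no logarithmic loss. The third term needs a new algorithm, based on the ranks of Gram matrices. For the worst $k$, the best ratio is thus $\min\{n,s\}^{-1/4}$ up to a factor of $n^\epsilon$. A small universe helps by a polynomial factor only when it is polynomially smaller than the ground set.

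\subsection{Paper Organization}

Section~\ref{s:hard} contains the impossibility result and Section~\ref{s:alg} the algorithms. Section~\ref{s:rec} concerns exact recovery, and Section~\ref{s:related} further related work. All proofs are in the appendix, which ends with the questions that remain open.

\section{Impossibility of Optimization from Samples}\label{s:hard}

In Section~\ref{s:framework} we reduce hardness to the construction of one algebraic object, which we call a test. In Section~\ref{s:tests} we construct tests.

\subsection{A Framework for OPS Hardness}\label{s:framework}

\begin{definition*}
An \textbf{$\ell$-test} on a finite set $K$ is a function $h:2^K\to\mathbb R$ such that
\[
\sum_{A\subseteq K}h(A)\,\ind{S\subseteq A}=\ind{|S|=1}\qquad\text{for all }S\subseteq K\text{ with }1\le|S|\le\ell .
\]
Its \textbf{weight} is $\sum_A|h(A)|$ and its \textbf{size} is the number of sets $A$ with $h(A)\ne0$.
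\end{definition*}

The weight is always at least $1$. The function that is $1$ on singletons and $0$ elsewhere is a test of weight $|K|$, and we will need a much smaller weight. Fix an $\ell$-test $h$ on $[q]$ of weight $\Gamma$ and size $J$.

\paragraph{The good and the bad elements.} Consider the grid $[q]^2$ with rows $G_i=\{i\}\times[q]$. For each $i\in[q]$ we define a coverage function $g_i$ on the grid, in which row $i$ is good and the other rows are bad. It has two kinds of children.
\begin{itemize}
\item Each $x\in[q]^2$ is the only parent of a \textbf{private} child of weight $\ind{x\in G_i}$.
\item For all $A,B$ in the support of $h$, a \textbf{shared} child has parent set $A\times B$ and weight
\[
|h(A)h(B)|-h(A)h(B)\,\ind{i\in A}\ \ge 0 .
\]
\end{itemize}
The graph does not depend on $i$. A shared child may have no parents.

\begin{lemma}\label{l:g}
The functions $g_i$ have the following properties.
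\begin{enumerate}
\item \textbf{Identical on small sets.} If $|X|<\ell$, then $g_i(X)$ does not depend on $i$.
\item \textbf{Equal total weight.} The total weight $W$ of the children does not depend on $i$, and $W\le q+2\Gamma^2$.
\item \textbf{Gap.} For all $X$, we have $|X\cap G_i|\le g_i(X)\le|X\cap G_i|+2\Gamma^2$.
\end{enumerate}
\end{lemma}

\paragraph{Masking.} We hide the grid in a larger set $N'$ by an injection $\iota:[q]^2\to N'$, and give the elements of $N'$ colors $\chi:N'\to[q^2]$. Each child of $g_i$ is divided into $q^2$ copies of equal weight, one per color. A copy keeps its old parents and is also covered by every element of its color. If $\mu(Z)$ is the fraction of colors that appear in $Z\subseteq N'$, the resulting coverage function is
\begin{equation}\label{e:mask}
f^{\iota,\chi,i}(Z)=\mu(Z)\,W+(1-\mu(Z))\,g_i(\iota^{-1}(Z)).
\end{equation}
Our hard instances are sums of $\lfloor k/q\rfloor$ such functions on disjoint parts of $N$.

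\begin{theorem}\label{t:frame}
Let $h$ be an $\ell$-test on $[q]$ of weight $\Gamma$ and size $J$. Assume $q\le k$ and $2kq^3\le n$, and let $\lambda\ge1$. For every algorithm that uses $m$ samples from any distribution, there is a coverage function $f$ of size at most $kq(q^2+J^2)$ on which its output $S$ satisfies
\[
\frac{\E[f(S)]}{\OPT}\le\frac{10\,\Gamma^2}{q}+mn\Big(e^{-\lambda}+\big(2\lambda kq^3/n\big)^{\ell}\Big).
\]
This remains true if $S_1,\dots,S_m$ have any joint distribution that does not depend on $f$, and if the algorithm receives the bipartite graph of $f$ along with the samples.
\end{theorem}

\subsection{OPS Hardness of Coverage Functions}\label{s:tests}

\subsubsection{A Test of Exponential Size}

When size does not matter, a light test comes from polynomial approximation, as in the work of Linial and Nisan~\cite{LN90} on approximate inclusion--exclusion.

\begin{lemma}\label{l:exp}
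For all $q,\ell\ge 1$ there is an $\ell$-test on $[q]$ of weight at most $2\ell^2$.
\end{lemma}

This already settles coverage functions of unrestricted size up to logarithmic factors.

\begin{theorem}\label{t:exp}
For every algorithm that uses $m\ge1$ samples from any distribution, there is a coverage function on which
$\E[f(S)]\le O(\log^5(mn))\cdot\OPT/\min\{k,(n/k)^{1/3}\}$.
\end{theorem}

\subsubsection{From Exponential to Near-Linear Size}

The next lemma is the main technical step.

\begin{lemma}\label{l:test}
For every $\eta>0$ there is a constant $\kappa\ge1$ such that the following holds for all $q\ge2$ and $\ell\ge\kappa$. Let $\Delta=(\ell\log q)^{\kappa\ell}$. There is an $\ell$-test on $[q]$ of weight at most $\Delta$ and size at most $q^{1+\eta}\Delta$. Its values are integer multiples of $1/z$ for a positive integer $z\le q^{1+\eta}\Delta$.
\end{lemma}

\paragraph{The alphabet.} We use Behrend's construction~\cite{Behrend} in the following form.

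\begin{lemma}\label{l:behrend}
For integers $\ell\ge d\ge3$ there are a prime $Q\le\ell^{d^2+d+1}$ and a set $\Sigma\subseteq\F_Q$ with $|\Sigma|\ge\ell^{d^2-2d-1}$ such that, for all $r\le\ell$ and $v_1,\dots,v_r\in\Sigma$,
\[
\sum_{t=1}^r(v_t-v_1)=0\quad\Longleftrightarrow\quad v_1=\dots=v_r .
\]
\end{lemma}

We construct the test on the set of strings $K=\Sigma^D$. Let $\omega=e^{2\pi\sqrt{-1}/Q}$. For $\theta:K\to\F_Q$ and $X\subseteq K$, let
\[
\psi(\theta,X):=\begin{cases}\omega^{y}&\text{if $X\ne\emptyset$ and $\theta(a)=y$ for all $a\in X$,}\\ 0&\text{if $X=\emptyset$ or $\theta$ is not constant on $X$.}\end{cases}
\]
We use two consequences of this definition. First, $\psi(0,X)=\ind{X\neq\emptyset}$. Second,
\begin{equation}\label{e:shift}
\psi(\theta+\theta',X)=\omega^{y}\,\psi(\theta,X)\qquad\text{if $\theta'$ is identically $y$ on $X$,}
\end{equation}
whether or not $\theta$ is constant on $X$.

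\paragraph{Split trees.} A \emph{split tree} is a rooted tree in which every internal node $x$ has a time $\tau(x)\in[D]$ and at least two successors. The successors of $x$ have distinct labels from $\Sigma$, and times strictly increase along every path from the root. Each node $x$ has a \emph{cell} $C_x\subseteq K$. The cell of the root is $K$, and the successor of $x$ with label $y$ has cell $\{a\in C_x:a_{\tau(x)}=y\}$. The cells of the leaves are pairwise disjoint. We fix an ordering of the leaves of each tree.

Let $\TC_b$ be the set of split trees with at most $\ell$ leaves whose times are all at most $b$. So $\TC_0$ contains only the tree with one node. For $b\ge1$, deleting the successors of the nodes with time $b$ turns $T\in\TC_b$ into a tree $T^-\in\TC_{b-1}$.

\paragraph{The hash functions.} Given $T\in\TC_b$ and $u\in\F_Q^b$, we assign a function $\theta_x:K\to\F_Q$ to each node $x$ of $T$, by recursion on $b$. For $b=0$ the root gets the zero function. For $b\ge1$, start from the functions assigned to $T^-$ and $(u_1,\dots,u_{b-1})$, and let $x_1,\dots,x_r$ be the leaves of $T^-$.
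\begin{enumerate}
\item Replace $\theta_{x_t}(a)$ by $\theta_{x_t}(a)+\xi_t u_b a_b$, where $\xi_1=1-r$ and $\xi_t=1$ for $t\ge2$.
\item Keep the functions at the internal nodes of $T^-$.
\item Give the zero function to the nodes of $T$ that are not in $T^-$.
\end{enumerate}
With these functions, define
\[
\Phi_{T,u}(S):=\mathbf 1\Big[S\subseteq\bigcup_{x\text{ leaf of }T}C_x\Big]\prod_{x\text{ node of }T}\psi(\theta_x,S\cap C_x).
\]
Let $\nu(T)$ be the number of internal nodes of $T$. Let $\eq_j(S)$ be $1$ if all strings in $S$ agree in coordinate $j$, and $0$ otherwise.

\begin{lemma}\label{l:identity}
For $0\le b\le D$ and all $S\subseteq K$ with $1\le|S|\le\ell$,
\[
\prod_{j=1}^b\eq_j(S)=Q^{-b}\sum_{u\in\F_Q^b}\ \sum_{T\in\TC_b}(-1)^{\nu(T)}\,\Phi_{T,u}(S).
\]
\end{lemma}

For $b=D$ the left side is $\ind{|S|=1}$. On the right, there are only $Q^D\approx|K|$ vectors $u$, and they are averaged, so they do not add to the weight. A tree has fewer than $2\ell$ nodes, so the trees and the products $\Phi_{T,u}$ contribute a factor of only $(\ell DQ)^{O(\ell)}$. This is how Lemma~\ref{l:test} follows.

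\paragraph{The main result.} We combine Theorem~\ref{t:frame} with Lemma~\ref{l:test} for $\ell=\Theta(\log n/\log\log n)$.

\begin{theorem}\label{t:main}
For every $\epsilon>0$ there is $c>0$ such that the following holds for all sufficiently large $n$, all $k\in[n]$, and all $s\ge1$. For every algorithm that uses at most $n^{c\log n/\log\log n}$ samples from any distribution, there is a coverage function of size at most $s$ on which its output $S$ satisfies
\[
\E[f(S)]\le\frac{n^{\epsilon}}{\rho(n,k,s)}\cdot\OPT .
\]
The bound with $\rho(n,k,n)$ also holds for coverage functions of size at most $n^{5/4}$ in which every child has weight $1$.
\end{theorem}

\section{Algorithms for OPS}\label{s:alg}

We match the three terms of $\rho$ separately. The first is immediate. From $O(n\log n)$ uniformly random singletons we find the best element with high probability, and its value is at least $\OPT/k$ by submodularity. For the other two, we build a pool of $O(k\gamma)$ elements, where $1/\gamma$ is the target ratio, and return a random part of it.

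\subsection{A Tight Approximation for Submodular Functions}

The first algorithm refines that of~\cite{BRS}, which estimates expected marginal contributions and samples from a bin of elements with similar estimates. We let the density of the samples depend on $k$, and replace the bins by one pool.

\paragraph{The distribution.} Let $\gamma=(n/k)^{1/3}$. A sample contains each element independently with probability $\gamma^{-2}$.

\begin{algorithm}[H]
\caption{An $\Omega((k/n)^{1/3})$-\OPS\ algorithm for monotone submodular functions.}\label{a:sub}
\begin{enumerate}
\item If $\gamma<2$, return a uniformly random $k$-subset of $N$.
\item For $e\in N$, let $\hat v_e$ be the average value of the samples that contain $e$ minus the average value of those that do not.
\item Let $B$ consist of the $\lceil k\gamma\rceil$ elements with the largest $\hat v_e$.
\item Return a uniformly random $k$-subset of $N$ or of $B$, each with probability $1/2$.
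\end{enumerate}
\end{algorithm}

\begin{theorem}\label{t:sub}
Algorithm~\ref{a:sub} is a $\frac1{32}(k/n)^{1/3}$-\OPS\ algorithm for monotone submodular functions over this distribution.
\end{theorem}

\subsection{A Tight Approximation for Small Universes}

\paragraph{The distribution.} Write $N=\{e_1,\dots,e_n\}$ and $P_j=\{e_1,\dots,e_j\}$. The distribution is uniform over the sets $P_j\cup X$ with $0\le j\le n$ and $|X|\le2$. With high probability, $O(n^3\log n)$ samples include all of them.

\paragraph{Classes of children.} Let the \emph{class} $U_j$ consist of the children of positive weight whose first parent is $e_j$. Let $f_j(X)$ be the weight that $X$ covers in $U_j$. Then $f=\sum_jf_j$ and
\[
f_j(X)=\big(f(P_{j-1}\cup X)-f(P_{j-1})\big)-\big(f(P_j\cup X)-f(P_j)\big),
\]
so the samples give $f_j(X)$ for $|X|\le2$. Let $\mathbf x_a^j\in\{0,1\}^{U_j}$ indicate the children in $U_j$ that $a$ covers. In the inner product weighted by the children's weights,
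\[
\langle\mathbf x_a^j,\mathbf x_b^j\rangle=f_j(\{a\})+f_j(\{b\})-f_j(\{a,b\}).
\]
The samples therefore reveal the Gram matrix of each class, and with it all linear dependencies among the vectors $\mathbf x_a^j$. The \emph{rank} of the class is the rank of this matrix, and is at most $|U_j|$.

Let $\gamma=\max\{1,(s/k)^{1/3}\}$, and call $j$ \emph{low} if $U_j$ has rank at most $\gamma^2$. For $X\subseteq N$, define
\[
v(a\mid X):=\sum_{j\text{ low}}f_j(\{a\})\cdot\mathbf 1\big[\mathbf x_a^j\notin\mathrm{span}\{\mathbf x_b^j:b\in X\}\big].
\]
This is an upper bound, computable from the samples, on what $a$ adds to $X$ in the low classes.

\begin{algorithm}[H]
\caption{An $\Omega(1/\gamma)$-\OPS\ algorithm for coverage functions of size at most $s$.}\label{a:small}
\begin{enumerate}
\item Let $B_1=\{e_j: j\text{ is not low}\}$ and $B_2=\emptyset$.
\item Repeat $\min\{n,\lceil k\gamma\rceil\}$ times: add to $B_2$ an element $a\notin B_2$ that maximizes $v(a\mid B_2)$.
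\item Return a uniformly random $k$-subset of $B=B_1\cup B_2$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{t:small}
Algorithm~\ref{a:small} is a $1/(8\gamma)$-\OPS\ algorithm for coverage functions of size at most $s$ over this distribution.
\end{theorem}

Choosing the best of the three algorithms for the given $n$, $k$, and $s$ yields the ratio $1/(32\rho(n,k,s))$.

\section{Recoverability}\label{s:rec}

The number of samples in Theorem~\ref{t:main} cannot be increased by much. The following is a standard fact about sparse polynomials; see~\cite{RB91,KLS96} for closely related statements. We include its short proof for completeness.

\begin{lemma}\label{l:rec}
Two coverage functions of size at most $s$ that agree on all sets of at most $\lfloor\log s\rfloor+2$ elements are equal.
\end{lemma}

Thus $n^{O(\log s)}$ samples from the uniform distribution on these sets determine the function with high probability, and an algorithm with unbounded time can then return an optimal solution. For $n\le s\le\poly(n)$ and $k=\lfloor n^{1/4}\rfloor$, the best ratio stays at most $n^{-1/4+\epsilon}$ up to $n^{\Omega(\log n/\log\log n)}$ samples and reaches $1$ by $n^{O(\log n)}$ samples.

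\section{Additional related work}\label{s:related}

\paragraph{Positive results from samples.} Constant approximations are possible for submodular functions of bounded curvature~\cite{BRS16}. They are also possible for coverage functions, under assumptions on the distribution, when a sample reveals which children are covered~\cite{CSZZ20}. Rosenfeld et al.~\cite{RBGS18} weaken the benchmark and obtain a model equivalent to \texttt{PMAC} learning.

\paragraph{Adaptivity.} Samples are a special case of one round of value queries, and Theorem~\ref{t:frame} applies to any such round. Balkanski and Singer~\cite{BS18} initiated the study of multiple rounds. With enough rounds, polynomially many queries recover a coverage function of polynomial size~\cite{CH12}. Recent work on non-adaptive queries~\cite{CUV26,AUV26} concerns unconstrained maximization, where a constant factor is achievable.

\paragraph{Approximate inclusion--exclusion.} Linial and Nisan~\cite{LN90} showed that the intersections of up to $\ell$ out of $q$ sets determine the measure of the union only within a factor of $\Theta(q/\ell^2)$, for $\ell\le\sqrt q$. The same phenomenon underlies bounded indistinguishability~\cite{BIVW16}. Lemma~\ref{l:test} shows that, for constant $\ell$, a factor of $q^{1-o(1)}$ persists in weighted universes of only $q^{1+\eta}$ points.

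\paragraph{Behrend sets and equality.} The use of Behrend sets in multiparty communication goes back to Chandra, Furst, and Lipton~\cite{CFL83}, and Alon, Efremenko, and Sudakov~\cite{AES17} use them to test whether many players hold the same input. We borrow this idea. In those settings each input has its own player. Our inputs form an unordered set that cannot be queried one member at a time, and the split trees are what overcome this.

\begin{thebibliography}{99}\small

\bibitem{AUV26} M.~Adamczyk, R.~Ueltzen, and J.~Vondr\'ak. Optimal universal sets for submodular functions. arXiv:2611.23637, 2026.

\bibitem{ABI86} N.~Alon, L.~Babai, and A.~Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. \emph{J. Algorithms}, 7(4), 1986.

\bibitem{AES17} N.~Alon, K.~Efremenko, and B.~Sudakov. Testing equality in communication graphs. \emph{IEEE Trans. Inform. Theory}, 63(11), 2017.

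\bibitem{BDFKNR12} A.~Badanidiyuru, S.~Dobzinski, H.~Fu, R.~Kleinberg, N.~Nisan, and T.~Roughgarden. Sketching valuation functions. In \emph{SODA}, 2012.

\bibitem{BRS16} E.~Balkanski, A.~Rubinstein, and Y.~Singer. The power of optimization from samples. In \emph{NIPS}, 2016.

\bibitem{BRS} E.~Balkanski, A.~Rubinstein, and Y.~Singer. The limitations of optimization from samples. In \emph{STOC}, 2017. arXiv:1512.06238.

\bibitem{BS18} E.~Balkanski and Y.~Singer. The adaptive complexity of maximizing a submodular function. In \emph{STOC}, 2018.

\bibitem{Behrend} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA}, 32, 1946.

\bibitem{BIVW16} A.~Bogdanov, Y.~Ishai, E.~Viola, and C.~Williamson. Bounded indistinguishability and the complexity of recovering secrets. In \emph{CRYPTO}, 2016.

\bibitem{BE95} P.~Borwein and T.~Erd\'elyi. \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.

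\bibitem{CH12} D.~Chakrabarty and Z.~Huang. Testing coverage functions. In \emph{ICALP}, 2012.

\bibitem{CFL83} A.~K. Chandra, M.~L. Furst, and R.~J. Lipton. Multi-party protocols. In \emph{STOC}, 1983.

\bibitem{CUV26} C.~Chekuri, R.~Ueltzen, and J.~Vondr\'ak. Universal set families for maximization of nonnegative submodular and XOS functions. arXiv:2609.19528, 2026.

\bibitem{CSZZ20} W.~Chen, X.~Sun, J.~Zhang, and Z.~Zhang. Optimization from structured samples for coverage functions. In \emph{ICML}, 2020.

\bibitem{KLS96} J.~Kahn, N.~Linial, and A.~Samorodnitsky. Inclusion-exclusion: exact and approximate. \emph{Combinatorica}, 16(4), 1996.

\bibitem{LN90} N.~Linial and N.~Nisan. Approximate inclusion-exclusion. \emph{Combinatorica}, 10(4), 1990.

\bibitem{NWF78} G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher. An analysis of approximations for maximizing submodular set functions I. \emph{Math. Programming}, 14, 1978.

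\bibitem{RBGS18} N.~Rosenfeld, E.~Balkanski, A.~Globerson, and Y.~Singer. Learning to optimize combinatorial functions. In \emph{ICML}, 2018.

\bibitem{RB91} R.~M. Roth and G.~M. Benedek. Interpolation and approximation of sparse multivariate polynomials over $GF(2)$. \emph{SIAM J. Comput.}, 20(2), 1991.

\end{thebibliography}

\appendix
\section*{Appendix}

\section{Impossibility of OPS}

\subsection*{A Framework for OPS Hardness}

\begin{proof}[Proof of Lemma~\ref{l:g}]
Let $Y\subseteq[q]^2$ with $1\le|Y|<\ell$, and let $Y_1,Y_2$ be its projections to the two coordinates. Applying the test to $Y_1\cup\{i\}$ and to $Y_2$ gives
\[
\sum_{A,B}h(A)h(B)\,\ind{i\in A}\,\ind{Y\subseteq A\times B}=\ind{|Y_1\cup\{i\}|=1}\cdot\ind{|Y_2|=1}.
\]
The right side is $1$ exactly when $Y$ consists of a single point of $G_i$. For any sets $X$ and $R$, inclusion--exclusion gives $\ind{X\cap R\ne\emptyset}=\sum_{\emptyset\ne Y\subseteq X}(-1)^{|Y|+1}\ind{Y\subseteq R}$. Hence, for $|X|<\ell$,
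\[
\sum_{A,B}h(A)h(B)\,\ind{i\in A}\,\ind{X\cap(A\times B)\ne\emptyset}=|X\cap G_i| .
\]
This cancels the contribution of the private children. So $g_i(X)=\sum_{A,B}|h(A)h(B)|\,\ind{X\cap(A\times B)\ne\emptyset}$, which does not depend on $i$.

The test applied to $\{i\}$ gives $\sum_{A\ni i}h(A)=1$. Therefore $W=q+\Gamma^2-\sum_Bh(B)$, which does not depend on $i$. The shared children have total weight at most $2\Gamma^2$, and the private children covered by $X$ have weight $|X\cap G_i|$. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:frame}]
Let $p=\lfloor k/q\rfloor\ge1$, so that $pq\le k\le2pq$. Fix disjoint sets $N_1,\dots,N_p\subseteq N$, each of size
\[
n_0=\lfloor n/p\rfloor\ge\frac{nq}{2k}\ge q^4 .
\]
For each $j\in[p]$ choose an injection $\iota_j:[q]^2\to N_j$, a coloring $\chi_j:N_j\to[q^2]$, and an index $i_j\in[q]$, all uniformly and independently. Let
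\[
f(S)=\sum_{j=1}^pf^{\iota_j,\chi_j,i_j}(S\cap N_j).
\]
This is a coverage function of size $pq^2(q^2+J^2)\le kq(q^2+J^2)$, and its graph does not depend on the indices $i_j$. The set $\bigcup_j\iota_j(G_{i_j})$ is feasible. By~\eqref{e:mask} and $W\ge g_i$, it has value at least $pq$, so $\OPT\ge pq$.

\emph{The samples hide the indices.} Call a set $Z\subseteq N_j$ \emph{silent} if it contains all colors or $|\iota_j^{-1}(Z)|<\ell$. By~\eqref{e:mask} and Lemma~\ref{l:g}, the value of a silent set does not depend on $i_j$. Fix $Z$. If $|Z|\ge\lambda q^2$, it misses some color with probability at most
\[
q^2(1-q^{-2})^{|Z|}\le q^2e^{-\lambda}.
\]
If $|Z|<\lambda q^2$, a union bound over its $\ell$-subsets gives
\[
\Pr\big[|\iota_j^{-1}(Z)|\ge\ell\big]\le\binom{|Z|}{\ell}\Big(\frac{q^2}{n_0}\Big)^{\ell}\le\Big(\frac{\lambda q^4}{n_0}\Big)^{\ell}\le\Big(\frac{2\lambda kq^3}{n}\Big)^{\ell}.
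\]
Let $\mathcal G$ be the event that all the sets $S_t\cap N_j$ are silent. The $S_t$ are independent of $f$ and $pq^2\le n$, so $\mathcal G$ fails with probability at most $mn(e^{-\lambda}+(2\lambda kq^3/n)^\ell)$.

\emph{The output has low value.} Condition on any outcome of the sets $S_t$, the injections, and the colorings for which $\mathcal G$ holds. The indices $i_j$ are still uniform, and the algorithm's input does not depend on them. Its output $S$ is thus independent of them, and
\[
\E\Big[\sum_j|S\cap\iota_j(G_{i_j})|\Big]\le\frac kq\le2p .
\]
Using~\eqref{e:mask}, the bound $\mu(Z)\le|Z|/q^2$, and Lemma~\ref{l:g}, we get under this conditioning
\[
\E[f(S)]\le\frac{kW}{q^2}+2p+2p\Gamma^2\le2p\Big(1+\frac{2\Gamma^2}{q}\Big)+2p+2p\Gamma^2\le10p\Gamma^2 .
\]
When $\mathcal G$ fails we use $f(S)\le\OPT$. So the expectation of $f(S)/\OPT$ over the random $f$ satisfies the claimed bound, and some fixed $f$ satisfies it too.
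\end{proof}

\subsection*{A Test of Exponential Size}

\begin{proof}[Proof of Lemma~\ref{l:exp}]
Markov's inequality for polynomials~\cite{BE95} states that $|P'(0)|\le2\ell^2\max_{x\in[0,1]}|P(x)|$ for every real polynomial $P$ of degree at most $\ell$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\sigma$ on $[0,1]$ of total variation at most $2\ell^2$ with $\int P\,d\sigma=P'(0)$ for all such $P$. Let $h(A)=\int x^{|A|}(1-x)^{q-|A|}\,d\sigma(x)$. The weight of $h$ is at most $2\ell^2$, and for $1\le|S|\le\ell$ we have $\sum_{A\supseteq S}h(A)=\int x^{|S|}\,d\sigma=\ind{|S|=1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
Let $\rho=\min\{k,(n/k)^{1/3}\}$, $\ell=\lambda=\lceil\log(mn^2)\rceil$, and $q=\lfloor\rho/(4\ell)^{1/3}\rfloor$. If $q=0$, the claim is trivial. Otherwise $q\le k$ and $2\lambda kq^3/n\le1/2$. Theorem~\ref{t:frame} and Lemma~\ref{l:exp} bound the ratio by $40\ell^4/q+2/n=O(\ell^5/\rho)$.
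\end{proof}

\subsection*{From Exponential to Near-Linear Size}

\begin{proof}[Proof of Lemma~\ref{l:behrend}]
Let $M=\ell^d$. The squared norms of the vectors in $\{0,\dots,M-1\}^d$ take at most $dM^2$ values. So at least $M^{d-2}/d\ge\ell^{d^2-2d-1}$ of these vectors have the same norm. Let $\Sigma$ be the set of integers whose digits in base $\ell M$ form one of these vectors. Choose a prime $Q$ with $(\ell M)^d<Q\le2(\ell M)^d\le\ell^{d^2+d+1}$.

Suppose $\sum_{t=1}^rv_t=rv_1$ in $\F_Q$, with $r\le\ell$, and let $y_t$ be the digit vector of $v_t$. Neither side produces a carry, and both are less than $Q$. Hence $\sum_ty_t=ry_1$, and
\[
\sum_t\|y_t-y_1\|^2=2r\|y_1\|^2-2\Big\langle\sum_ty_t,\,y_1\Big\rangle=0 .
\]
So the $v_t$ are all equal. The converse is clear.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:identity}]
We use induction on $b$. For $b=0$ the right side is $\psi(0,S)=1$.

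Let $b\ge1$, and fix $T'\in\TC_{b-1}$ and $u'\in\F_Q^{b-1}$. Let $x_1,\dots,x_r$ be the leaves of $T'$, and let $X_t=S\cap C_{x_t}$. For $u_b\in\F_Q$, let $\Phi^+_{u_b}(S)$ be the expression $\Phi_{T',u'}(S)$ after each $\theta_{x_t}(a)$ is replaced by $\theta_{x_t}(a)+\xi_tu_ba_b$. Write $\pr_b(X)=\{a_b:a\in X\}$. We claim that
\begin{equation}\label{e:step}
\Phi_{T',u'}(S)\,\eq_b(S)=\frac1Q\sum_{u_b\in\F_Q}\Phi^+_{u_b}(S)\prod_{t=1}^r\Big(1-\sum_{Y\subseteq\Sigma,\,|Y|\ge2}\ind{\pr_b(X_t)=Y}\Big).
\end{equation}
There are three cases.
\begin{itemize}
\item If $S\ne\bigcup_tX_t$ or some $X_t$ is empty, then $\Phi_{T',u'}(S)=\Phi^+_{u_b}(S)=0$.
\item If $|\pr_b(X_t)|\ge2$ for some $t$, then $\eq_b(S)=0$ and the $t$-th factor on the right is $0$.
\item Otherwise $S=\bigcup_tX_t$, and $\pr_b(X_t)=\{v_t\}$ for each $t$. The product on the right is $1$. By~\eqref{e:shift},
\[
\Phi^+_{u_b}(S)=\Phi_{T',u'}(S)\cdot\omega^{u_b\sum_t\xi_tv_t},\qquad\text{where }\sum_t\xi_tv_t=\sum_t(v_t-v_1).
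\]
The average of the last factor over $u_b$ is $\ind{\sum_t(v_t-v_1)=0}$. Since $r\le\ell$, Lemma~\ref{l:behrend} shows that this equals $\eq_b(S)$.
\end{itemize}
This proves~\eqref{e:step}. Now expand the product in~\eqref{e:step}. A term consists of a set $I\subseteq[r]$ and sets $Y_t\subseteq\Sigma$ with $|Y_t|\ge2$ for $t\in I$, and its sign is $(-1)^{|I|}$. Let $T$ be obtained from $T'$ by giving each $x_t$ with $t\in I$ the time $b$ and successors labeled by $Y_t$. Then $\nu(T)=\nu(T')+|I|$.

The condition $\pr_b(X_t)=Y_t$ says that $X_t$ lies in the union of the new cells below $x_t$ and meets each of them. If $T$ has more than $\ell$ leaves, the term therefore vanishes, because a nonzero term requires $S$ to meet the cell of every leaf and $|S|\le\ell$. Otherwise $T\in\TC_b$ and $T^-=T'$. Each new node $x$ contributes the factor $\psi(0,S\cap C_x)=\ind{S\cap C_x\ne\emptyset}$ to $\Phi_{T,(u',u_b)}(S)$, so
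\[
\Phi^+_{u_b}(S)\prod_{t\in I}\ind{\pr_b(X_t)=Y_t}=\Phi_{T,(u',u_b)}(S).
\]
Every $T\in\TC_b$ with $T^-=T'$ arises from exactly one term. Hence
\[
(-1)^{\nu(T')}\,\Phi_{T',u'}(S)\,\eq_b(S)=\frac1Q\sum_{u_b\in\F_Q}\ \sum_{T\in\TC_b:\,T^-=T'}(-1)^{\nu(T)}\,\Phi_{T,(u',u_b)}(S).
\]
Summing over $T'$ and averaging over $u'$ completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:test}]
Choose $d\ge3$ such that $d':=d^2+d+1$ is at most $(1+\eta)(d^2-2d-1)$, and let $\kappa=5d'+6$. For $\ell\ge\kappa$, Lemma~\ref{l:behrend} gives $Q$ and $\Sigma$ with $Q\le\ell^{d'}$ and $Q\le|\Sigma|^{1+\eta}$. Let $D=\lceil\log q/\log|\Sigma|\rceil$ and $K=\Sigma^D$. Then $|K|\ge q$, $D\le2\log q$, and
\[
z:=Q^D\le Q\cdot|\Sigma|^{(1+\eta)(D-1)}\le\ell^{d'}q^{1+\eta}.
\]

\emph{Counting the terms.} A tree in $\TC_D$ has at most $2\ell-1$ nodes. List its nodes so that each comes after its predecessor. The tree is determined by giving, for each non-root node, its label and the position and time of its predecessor. So $|\TC_D|\le(2\ell DQ)^{2\ell}$.

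For every $C\subseteq K$ and $\theta:K\to\F_Q$,
\[
\psi(\theta,S\cap C)=\sum_{y\in\F_Q}\omega^y\,\ind{S\subseteq(K\setminus C)\cup\theta^{-1}(y)} .
\]
This holds also when $S\cap C=\emptyset$, because $\sum_y\omega^y=0$. Since $\ind{S\subseteq A}\ind{S\subseteq A'}=\ind{S\subseteq A\cap A'}$, each $\Phi_{T,u}(S)$ expands into at most $Q^{2\ell}$ terms $\omega^y\ind{S\subseteq A}$, where $y$ and $A$ do not depend on $S$. Lemma~\ref{l:identity} with $b=D$ now gives
\[
z\cdot\ind{|S|=1}=\sum_{y\in\F_Q}\omega^yZ_y(S)\qquad\text{for }1\le|S|\le\ell,
\]
where each $Z_y$ is a sum of terms $\pm\ind{S\subseteq A}$. The total number of terms is at most $z\Delta_0$, with
\[
\Delta_0=(2\ell DQ^2)^{2\ell}\le(\ell\log q)^{(4d'+6)\ell}.
\]

\emph{Removing the roots of unity.} The minimal polynomial of $\omega$ is $1+x+\dots+x^{Q-1}$. So the integers $Z_0(S)-z\cdot\ind{|S|=1}$, $Z_1(S),\dots,Z_{Q-1}(S)$ are all equal, and
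\[
\ind{|S|=1}=\big(Z_0(S)-Z_1(S)\big)/z\qquad\text{for }1\le|S|\le\ell .
\]
Identify $[q]$ with a subset of $K$, intersect every set $A$ with it, and collect equal terms. This gives an $\ell$-test on $[q]$ with values in $\frac1z\mathbb Z$, weight at most $\Delta_0\le\Delta$, and size at most $z\Delta_0$. Finally, $z\le z\Delta_0\le q^{1+\eta}\Delta$.
\end{proof}

\subsection*{The Main Result}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $\rho=\rho(n,k,s)\le n^{1/4}$. We may assume that $\rho>n^\epsilon$, since the claim is otherwise trivial. Let $\eta=\epsilon/4$, take $\kappa$ from Lemma~\ref{l:test}, and set
\[
q=\lfloor\rho n^{-\eta}\rfloor,\qquad\ell=\Big\lfloor\frac{\eta}{4\kappa}\cdot\frac{\log n}{\log\log n}\Big\rfloor,\qquad\lambda=n^\eta,\qquad c=\frac{\eta^2}{12\kappa}.
\]
All estimates below hold for $n$ sufficiently large in terms of $\epsilon$. We have
\[
n^{2\eta}\le q\le\min\{k,n^{1/4}\}\qquad\text{and}\qquad kq^3\le\min\{n,s\}\cdot n^{-3\eta}.
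\]
Also $\Delta\le(\log n)^{2\kappa\ell}\le n^{\eta/2}$. Lemma~\ref{l:test} thus gives a test with $\Gamma\le n^\eta$ and $J,z\le qn^\eta$.

Apply Theorem~\ref{t:frame}. The hard function has size at most $2kq^3n^{2\eta}\le s$. Since $m\le n^{\eta\ell/2}$ and $2\lambda kq^3/n\le n^{-\eta}$, the ratio is at most
\[
\frac{10n^{2\eta}}{q}+n^{1+\eta\ell/2}\big(e^{-n^\eta}+n^{-\eta\ell}\big)\le\frac{20n^{3\eta}}{\rho}+\frac1n\le\frac{n^\epsilon}{\rho}.
\]

For the last statement, take $s=n$. In the hard instances every weight is an integer multiple of $1/(zq)^2$. The total weight is $pW\le3k$, because $\Gamma^2\le q$. Multiply the weights by $(zq)^2$ and replace each child by the corresponding number of children of weight $1$. This scales all the instances by the same factor, so the bound on the ratio is unchanged. The new size is at most $3k(zq)^2\le3q\cdot kq^3n^{2\eta}\le n^{5/4}$.
\end{proof}

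\section{Algorithms for OPS}

For $Y\subseteq N$ and $0\le j\le|Y|$, let $\phi_Y(j)$ be the expected value of a uniformly random $j$-subset of $Y$. If $f$ is monotone submodular, then $\phi_Y$ is nondecreasing and concave, with $\phi_Y(0)=0$. Hence, for $|Y|\ge k$,
\begin{equation}\label{e:concave}
\phi_Y(k)\ge\frac{k}{|Y|}\,f(Y)\qquad\text{and}\qquad\phi_Y(j)\le\Big(1+\frac jk\Big)\phi_Y(k).
\end{equation}
Let $O$ be an optimal solution.

\subsection*{A Tight Approximation for Submodular Functions}

\begin{proof}[Proof of Theorem~\ref{t:sub}]
If $\gamma<2$, then $\phi_N(k)\ge\gamma^{-3}f(N)\ge\OPT/8$. Assume $\gamma\ge2$ and let $p=\gamma^{-2}\in[n^{-2/3},1/4]$. Let $R$ be a fresh set from the sample distribution, and let
\[
v_e=\E[f(R\cup\{e\})-f(R\setminus\{e\})]=\E[f(R)\mid e\in R]-\E[f(R)\mid e\notin R].
\]
All values of $f$ lie in $[0,n\cdot\OPT]$. By Hoeffding's inequality, with $n^5$ samples we have $|\hat v_e-v_e|\le\OPT/(16k)$ for all $e$ with probability $1-o(1)$. Fix such samples. Note that $k\le k\gamma\le|B|\le2k\gamma$. By~\eqref{e:concave},
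\begin{equation}\label{e:R}
\E[f(R)]\le(1+pn/k)\,\phi_N(k)\le2\gamma\,\phi_N(k),\qquad
\E[f(R\cap B)]\le(1+p|B|/k)\,\phi_B(k)\le2\phi_B(k).
\end{equation}
It suffices to show that $\max\{\phi_N(k),\phi_B(k)\}\ge\OPT/(16\gamma)$. If $\E[f(R)]\ge\OPT/4$, this follows from~\eqref{e:R}. So assume $\E[f(R)]<\OPT/4$. By the choice of $B$, one of two cases holds.

\emph{Every $e\notin B$ has $\hat v_e\le3\,\OPT/(16k)$.} These elements have $v_e\le\OPT/(4k)$. By monotonicity and submodularity,
\[
f(O\setminus B)\le\E[f(R\cup(O\setminus B))]\le\E[f(R)]+\sum_{e\in O\setminus B}v_e\le\OPT/2 .
\]
Thus $f(B)\ge f(O\cap B)\ge\OPT/2$, and $\phi_B(k)\ge\OPT/(4\gamma)$ by~\eqref{e:concave}.

\emph{Every $e\in B$ has $\hat v_e\ge3\,\OPT/(16k)$.} These elements have $v_e\ge\OPT/(8k)$. By submodularity, $f(R\cap B)\ge\sum_{e\in R\cap B}(f(R)-f(R\setminus\{e\}))$. Taking expectations,
\[
\E[f(R\cap B)]\ge p\sum_{e\in B}v_e\ge\gamma^{-2}\cdot k\gamma\cdot\frac{\OPT}{8k}=\frac{\OPT}{8\gamma}.
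\]
So $\phi_B(k)\ge\OPT/(16\gamma)$ by~\eqref{e:R}.
\end{proof}

\subsection*{A Tight Approximation for Small Universes}

\begin{proof}[Proof of Theorem~\ref{t:small}]
Assume that every set in the support of the distribution is sampled. The classes are disjoint, and a class that is not low has more than $\gamma^2$ children. So $|B_1|\le s/\gamma^2\le k\gamma$, and $k\le|B|\le3k\gamma$. Let $S$ be the output. We distinguish two cases according to the final set $B_2$.

\emph{Every $a\in N$ has $v(a\mid B_2)\le\OPT/(2k)$.} The element $e_j$ covers all of $U_j$, so $B_1$ covers every class that is not low. If $\mathbf x_a^j$ is in the span of $\{\mathbf x_b^j:b\in B_2\}$, then every child in $U_j$ covered by $a$ is covered by $B_2$. Hence $f(B\cup\{a\})-f(B)\le v(a\mid B_2)$ for all $a$. Summing over $a\in O$ gives $f(B)\ge\OPT/2$, and $\E[f(S)]\ge\OPT/(6\gamma)$ by~\eqref{e:concave}.

\emph{Some $a\in N$ has $v(a\mid B_2)>\OPT/(2k)$.} Then $a\notin B_2$, so the loop ran $\lceil k\gamma\rceil$ times. Since $v(a\mid X)$ does not increase as $X$ grows, each selected element had $v$-value above $\OPT/(2k)$ when it was selected. For low $j$, let $I_j\subseteq B_2$ be the set of elements whose selection increased the span in class $j$. Then $|I_j|\le\gamma^2$, and adding up the $v$-values of the selected elements gives
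\[
\sum_{j\text{ low}}\ \sum_{b\in I_j}f_j(\{b\})\ge\frac{\gamma\cdot\OPT}{2}.
\]
By monotonicity, $f_j(S)$ is at least the average of $f_j(\{b\})$ over $b\in S\cap I_j$ when this set is nonempty. Let $p=k/|B|\ge1/(3\gamma)$. Each $b\in I_j$ is in $S$ with probability $p$, and $\E[\,|S\cap I_j|\mid b\in S\,]\le1+p\gamma^2$. By Jensen's inequality,
\[
\E[f_j(S)]\ge\sum_{b\in I_j}f_j(\{b\})\cdot p\cdot\E\Big[\frac1{|S\cap I_j|}\ \Big|\ b\in S\Big]\ge\frac{p}{1+p\gamma^2}\sum_{b\in I_j}f_j(\{b\}).
\]
Finally, $p/(1+p\gamma^2)\ge1/(3\gamma+\gamma^2)\ge1/(4\gamma^2)$. Summing over low $j$ gives $\E[f(S)]\ge\OPT/(8\gamma)$.
\end{proof}

\section{Recoverability}

\begin{proof}[Proof of Lemma~\ref{l:rec}]
Let $d=\lfloor\log s\rfloor+2$. Write the difference of the two functions as $\sum_Aw(A)\ind{S\cap A\ne\emptyset}$, where $A$ ranges over nonempty parent sets and at most $2s$ coefficients are nonzero. By inclusion--exclusion, the hypothesis implies that $\sum_Aw(A)\ind{S\subseteq A}=0$ for $1\le|S|\le d$.

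Suppose $w\ne0$. Choose an element $e$ of some set in the support of $w$, and keep only the support sets that contain $e$. While at least two sets remain, choose an element that lies in some but not all of them, and keep the smaller side. After at most $\lfloor\log(2s)\rfloor=d-1$ steps, a single set $A^*$ remains. So $A^*$ is the only support set that satisfies a conjunction of at most $d$ conditions of the form $a\in A$ or $a\notin A$, one of which is $e\in A$. This conjunction is a linear combination of functions $\ind{S\subseteq A}$ with $e\in S$ and $|S|\le d$. It follows that $w(A^*)=0$, a contradiction.
\end{proof}

\section{Discussion}

\paragraph{The number of samples.} For polynomial size, a factor of $\log\log n$ separates the exponents in Theorem~\ref{t:main} and Lemma~\ref{l:rec}, and we do not know which is correct. The loss comes from the $\Theta(\log\log q)$ bits that describe each node of a split tree. An $\Omega(\log q)$-test on $[q]$ of weight $q^{\eta}$ and polynomial size, for every $\eta>0$, would remove it.

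\paragraph{Small ratios and unit weights.} Because of the factor $n^\epsilon$, Theorem~\ref{t:main} is informative only when $\rho$ is polynomially large. Its tight dependence on $s$ also uses weights. We do not know whether size $n^{5/4}$ can be reduced to $n$ for unweighted coverage functions.

\end{document}
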